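\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A $(5/4+\eps)$-Approximation for Downward-Monotone\\
Constrained Forests via Labeled Supports and Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a cheapest spanning forest whose components are
all large, where largeness is any property inherited by supersets. The basic
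case asks for at least $p$ vertices in every component. Cou\"etoux [ESA 2011]
gave a $3/2$-approximation for that case, and Cou\"etoux, Davis, and Williamson
extended it to all such requirements. We give a deterministic
$(5/4+\eps)$-approximation for the general problem.

The analysis contracts all edges below a cost threshold and labels each
remaining edge of an optimal forest by its tree. A count of circuit rank and
overlap, similar to one in Alimi's analysis of Forest-BCR, shows that a greedy
algorithm overpays by at most one edge per label. A label with at most three
remaining edges has a constant-size description, and we run a local search over
such descriptions. The overlap between labels can be shared out so that every
conflict with the optimum is between two matched endpoints. A three-coloring of
these conflicts recovers enough of the overpayment to give $5/4$.

We also give unit-cost instances on which the algorithm can return a forest of
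ratio $5/4-1/(4q)$, for every $q\ge1$, so the analysis is asymptotically tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{constrained forest problem} we are given an undirected graph with
nonnegative edge costs and an integer $p$. The task is to find a cheapest
spanning forest with at least $p$ vertices in every component. The case $p=2$
is minimum-cost edge cover, and $p=|V|$ is minimum spanning tree.
Imieli\'nska, Kalantari, and Khachiyan proved NP-hardness for $p\ge4$ and gave
a greedy $2$-approximation~\cite{IKK93}. Bazgan, Cou\"etoux, and Tuza proved
APX-hardness~\cite{BCT11}.

Goemans and Williamson~\cite{GW94} extended the factor $2$ to every
\emph{downward-monotone} requirement. This is a function $h$ from nonempty
vertex sets to $\{0,1\}$ with $h(S')\ge h(S)$ whenever $S'\subseteq S$. A forest
is feasible if it has an edge leaving every set $S$ with $h(S)=1$. Examples
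include lower bounds on the vertex weight of each component, the requirement
that each component contain a depot, and any conjunction or disjunction of such
conditions. Laszlo and Mukherjee gave further algorithms with
factor~$2$~\cite{LM08}.

Cou\"etoux obtained the factor $3/2$ for size constraints~\cite{Cou11}.
Cou\"etoux, Davis, and Williamson proved the same factor for all
downward-monotone requirements~\cite{CDW15}, and Ranjbarzadeh, Williamson, and
Yaghoubizade recently simplified that analysis~\cite{RWY26}. To our knowledge
no factor below $3/2$ was known, even for size constraints. This paper shows
that $3/2$ can be beaten for the whole class.

\subsection{Main result and structural idea}

\begin{theorem}[Main theorem]\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm
with the following guarantee. Given a graph with nonnegative rational edge
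costs and an evaluation oracle for a downward-monotone requirement that admits
a feasible forest, it returns a feasible forest $F$ with
\[
  c(F)\le\Bigl(\frac54+\eps\Bigr)\OPT .
\]
\end{theorem}

Call a set $S$ \emph{small} if $h(S)=1$ and \emph{large} otherwise. The
\emph{clusters} at time $t$ are the components formed by the edges of cost at
most $t$. The greedy algorithm pays at most $U$, the number of small clusters
integrated over time.

Now label the edges of an optimal forest by their trees. At time $t$, a tree
with $m$ edges costlier than $t$ meets at most $m+1$ clusters. Its $m$ edges
therefore pay for all of its small clusters except possibly one. Even that one
is paid for if the tree has a cycle after contraction or meets a large cluster.
Every overlap with another tree pays for one more. Two cases remain:
\begin{itemize}[leftmargin=1.8em,itemsep=.2em]
\item if $m\ge4$, the unpaid cluster adds at most a quarter to what the tree
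      pays;
\item if $m\le3$, the time $t$ and the $m$ edges determine a large union of at
      most four clusters. We call such an object a \emph{seed}, and we can list
      all seeds.
\end{itemize}
Buying a family of seeds before running the greedy algorithm lowers the bound
$U$ by a quantity that we call its \emph{gain}. It remains to find a family of
large gain.

\subsection{Why the ratio is $5/4$}\label{sec:why}

Consider unit costs. An optimal tree on $j$ vertices costs $j-1$, is charged
$j$ in the bound $U$, and as a seed has gain one. Our local search values such
a seed at $2/j$ instead of one. We show that a seed of the local optimum has to
answer for only two thirds of its value at each of its $j$ clusters. That is a
total of $4/3$, whatever $j$ is.

In this comparison, optimal seeds on two or three clusters take part fully, and
those on four clusters take part two thirds of the time. This gives the
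following guarantees per optimal tree.
\[
\begin{array}{lcccc}
\toprule
j & 2 & 3 & 4 & \ge5\\
\midrule
\text{gain recovered} & 3/4 & 1/2 & 1/4 & 0\\
(j-\text{gain})/(j-1) & 5/4 & 5/4 & 5/4 & \le5/4\\
\bottomrule
\end{array}
\]
With general costs, one tree passes through several columns of this table as
$t$ grows, and different trees come to share clusters.
Sections~\ref{sec:labels} and~\ref{sec:gain} show that the same numbers hold
then.

\paragraph{Contributions.}
First, we reduce the problem to choosing seeds, with a loss controlled by the
four costliest edges of each optimal tree. Second, we give a potential and an
exchange argument that handle seeds of different sizes, at all cost scales, in
one local search. Third, we show that the resulting ratio is tight for the
algorithm.

\subsection{Relation to the previous proofs}

The labeled count resembles one that Alimi~\cite{Ali26} used to improve the
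rounding of Byrka, Grandoni, and Traub~\cite{BGT25} for half-integral solutions
of the bidirected cut relaxation for Steiner Forest. He keeps the root label of
every edge, shows that a vertex of minimum degree determines its labels, and
counts the circuit rank within labels and the overlap between them. We apply
our count to the trees of an integral optimum, at every cost threshold. Here
it isolates the labels of small support, and the overlap term becomes the
object that the exchange argument distributes.

The greedy completion is that of~\cite{IKK93,GW94}. The $3/2$-algorithms
improve it by favoring an edge that joins two small components into a large
one~\cite{Cou11,CDW15}. Such an edge is essentially a seed with two clusters.
Buying small pieces to lower a greedy bound goes back to
Zelikovsky~\cite{Zel93}. Our time-integrated gain resembles that of Gupta and
Traub~\cite{GT26}, and seeds play a role similar to the autarkic pairs and
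triples of~\cite{AGHJM25,GT26}.

Local search with large moves for weighted set packing is due to Arkin and
Hassin~\cite{AH98}. Searching with a modified objective is the non-oblivious
method of Khanna, Motwani, Sudan, and Vazirani~\cite{KMSV98}; see also
\cite{Ber00,TZ22}. Our matching of endpoints is a weighted laminar analogue of
strong base orderability~\cite{Bru70}, a property used for local search
in~\cite{FNSW11}. None of these results is used as a black box. Apart from
elementary facts on minimum spanning trees, the only theorem we invoke is
K\H onig's edge-coloring theorem.

\subsection{What is short here, and what is slow}

The proof uses no linear program, and its core is one counting identity, one
matching, and one coloring. The algorithm, however, is slow: a single move may
involve $2^{O(1/\eps)}$ seeds, and that number appears in the exponent of the
running time. The $3/2$-algorithms remain far more practical.

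\subsection{Tightness and scope}

Section~\ref{sec:barrier} gives instances on which a permitted run of the
algorithm has ratio tending to $5/4$. They limit this algorithm only and are
not a hardness result. Theorem~\ref{thm:main} compares with the integral
optimum. Remark~\ref{rem:lp} explains why it cannot hold relative to the
natural relaxations.

\subsection{Organization}

Section~\ref{sec:model} defines seeds and states the algorithm.
Section~\ref{sec:labels} contains the labeled count and the exchange
inequality. Section~\ref{sec:gain} bounds the gain of a local optimum and
proves Theorem~\ref{thm:main}. Section~\ref{sec:barrier} treats tightness.
Appendices~\ref{app:completion} and~\ref{app:cut} prove two lemmas that adapt
standard arguments.

\section{Clusters, seeds, and completion}\label{sec:model}

\subsection{The problem and terminology}

Let $G=(V,E)$ have costs $c\ge0$, and put $n=|V|$. Nonempty subsets of small
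sets are small, and supersets of large sets are large. An edge set is feasible
exactly when all of its components are large, because the sets that no edge
leaves are the unions of components. In particular, every component of $G$ is
large.

For $t\ge0$ let $E_t=\{e:c_e\le t\}$. A \emph{cluster at time $t$} is the vertex
set of a component of $(V,E_t)$. Let $\cS_t$ be the set of small clusters at
time $t$, and put
\[
  U:=\int_0^\infty|\cS_t|\,dt .
\]
The \emph{breakpoints} are $0$ and the edge costs. Clusters change only at
breakpoints, and no cluster is small from the last breakpoint on. All integrals
below are therefore finite sums.

\subsection{Seeds and their gain}

Let $s$ be a breakpoint, and let $X$ be a set of one, two, or three edges, each
of cost greater than $s$. The \emph{ports} of $\sigma=(s,X)$ are the clusters at
time $s$ that contain an endpoint of an edge in $X$. We call $\sigma$ a
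\emph{seed} if
\begin{itemize}[leftmargin=1.8em,itemsep=.1em]
\item the multigraph formed by $X$ on the ports is connected (loops are
      allowed), and
\item the union of the ports is large.
\end{itemize}
We write $s_\sigma$ for its \emph{start time} $s$. For $t\ge s_\sigma$ put
\[
  m_\sigma(t):=|\{e\in X:c_e>t\}| .
\]
The seed \emph{covers} a cluster $S\in\cS_t$ at time $t$ if $t\ge s_\sigma$ and
$S$ contains one of its ports.

For a breakpoint $b\ge s_\sigma$, the \emph{truncation} of $\sigma$ at $b$ is
$\sigma|_b:=(b,\{e\in X:c_e>b\})$. If this edge set is empty, truncating means
deleting the seed.

\begin{lemma}[Shape of a seed]\label{lem:shape}
At any time $t\ge s_\sigma$, the ports of $\sigma$ lie in at most
$m_\sigma(t)+1$ clusters. If $m_\sigma(t)=0$, they lie in one large cluster. A
nonempty truncation $\sigma|_b$ is a seed, and at all times $t\ge b$ it covers
the same clusters as $\sigma$.
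\end{lemma}

\begin{proof}
Edges of cost at most $t$ lie inside clusters at time $t$. Hence the other
$m_\sigma(t)$ edges of $X$ connect the clusters that contain the ports. The
union of these clusters is large. This proves the first two claims. If
$m_\sigma(b)\ge1$, connectivity implies that each of these clusters at time $b$
is incident with a remaining edge, so they are exactly the ports of
$\sigma|_b$.
\end{proof}

A \emph{family} is a finite list of seeds. Ports of different members are
regarded as different objects, even if they agree as sets. Let $\cov_\cA(t)$ be
the number of small clusters covered at time $t$ by some member of $\cA$. The
\emph{gain} and the \emph{potential} of $\cA$ are
\begin{align*}
  g(\cA)&:=\int_0^\infty\cov_\cA(t)\,dt
     -\sum_{\sigma\in\cA}\int_{s_\sigma}^\infty m_\sigma(t)\,dt,\\
  \Psi(\cA)&:=\int_0^\infty\cov_\cA(t)\,dt
     -\sum_{\sigma\in\cA}\int_{s_\sigma}^\infty \kappa(m_\sigma(t))\,dt,
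\end{align*}
where
\begin{equation}\label{eq:kappa}
  \kappa(0):=0,\qquad \kappa(m):=m+\frac{m-1}{m+1}\quad(m\ge1).
\end{equation}
Since $\kappa(m)\ge m$, we have $\Psi(\cA)\le g(\cA)\le U$. A seed with $m$
edges that is alone in covering $m+1$ clusters earns gain at rate $1$ and
potential at rate $2/(m+1)$, as in Section~\ref{sec:why}.

\subsection{Reduction and completion}

A family is \emph{reduced} if truncating any one of its seeds at the cost of any
one of that seed's edges strictly decreases $\Psi$. This includes deleting the
seed. To \emph{reduce} a family, perform such truncations as long as one of them
does not decrease $\Psi$. Each step removes an edge from a seed, so this takes
polynomial time.

\begin{lemma}[Disjoint ports]\label{lem:disjoint}
In a reduced family $\cA$, all ports are small and pairwise disjoint. In
particular, $|\cA|\le n/2$.
\end{lemma}

\begin{proof}
Suppose a port $P$ of $\sigma$ is large, or meets a port $P'$ of another member
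$\sigma'$ with $s_{\sigma'}\le s_\sigma$. In the second case $P'\subseteq P$. At
each time $t\ge s_\sigma$, the cluster containing $P$ is then large or covered
by $\sigma'$. By Lemma~\ref{lem:shape}, deleting $\sigma$ lowers $\cov_\cA(t)$
by at most $m_\sigma(t)\le\kappa(m_\sigma(t))$. So the deletion does not
decrease $\Psi$, a contradiction. Finally, a seed whose ports are small has at
least two of them.
\end{proof}

\begin{lemma}[Greedy completion]\label{lem:completion}
Given a reduced family $\cA$, one can compute in polynomial time a feasible
forest of cost at most $U-g(\cA)$.
\end{lemma}

The construction first connects the union of the ports of each seed. It then
scans the edges by nondecreasing cost, and buys an edge whenever it joins two
components of which at least one is small. After time $t$ the scan buys at most
one edge for each small cluster that avoids all ports. The full proof is in
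Appendix~\ref{app:completion}.

\subsection{The algorithm}

Put $L:=\lceil6/\eps\rceil$, $B:=L\cdot12^{L+1}$, and $\delta:=U/(nL)$. A
\emph{move} truncates or deletes at most $4B$ seeds of the current family and
adds at most $B$ new seeds.

\medskip
\noindent\textbf{Procedure \textsc{Seed-and-Complete}.}
\begin{enumerate}[leftmargin=2.1em,itemsep=.15em,topsep=.25em]
\item Start with the empty family $\cA$. If $U=0$, go to step 3.
\item While some move increases $\Psi(\cA)$ by more than $\delta$, perform it
      and reduce the resulting family.
\item Return the forest that Lemma~\ref{lem:completion} gives for $\cA$.
\end{enumerate}

\section{Labeled supports and overlap}\label{sec:labels}

\subsection{The labeled count}

Fix an optimal forest, and label each of its edges by the component $T$ that
contains it. Isolated vertices count as components. Let $q_k(T)$ be the $k$th
largest edge cost in $T$, with $q_k(T)=0$ if $T$ has fewer than $k$ edges. Put
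\[
  Q_k:=\sum_Tq_k(T),\qquad\text{so that}\qquad Q_1+Q_2+Q_3+Q_4\le\OPT .
\]

The \emph{support} of $T$ at time $t$ is the following connected multigraph. Its
vertices are the clusters that meet $T$, and its edges are the edges of $T$ of
cost greater than $t$. Let $m_T(t)$ be its number of edges, $\beta_T(t)\ge0$ its
circuit rank, and $\lambda_T(t)$ its number of large clusters. Then
\[
  m_T(t)\ge k\iff t<q_k(T),
  \qquad
  \sum_T\int_0^\infty m_T(t)\,dt=\OPT .
\]

For a set $\cT$ of labels, let $N_\cT(t)$ be the number of small clusters in the
union of their supports. The \emph{overlap surplus} $\iota_\cT(t)\ge0$ counts
each such cluster once for each of these supports, other than the first, in
which it lies. The support of $T$ has $m_T+1-\beta_T$ vertices, so at every time
\begin{equation}\label{eq:overlap}
  N_\cT=\sum_{T\in\cT}\bigl(m_T+1-\beta_T-\lambda_T\bigr)-\iota_\cT .
\end{equation}
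If $m_T=0$, the support is a single cluster containing $V(T)$, so
$\lambda_T=1$. Therefore
\begin{equation}\label{eq:count}
  N_\cT\le\sum_{T\in\cT}m_T+|\{T\in\cT:m_T\ge1\}| .
\end{equation}

For every label with $q_1(T)>q_4(T)$, define
\[
  \omega_T:=\bigl(q_4(T),\ \{e\in E(T):c_e>q_4(T)\}\bigr).
\]
Its ports are the vertices of the support of $T$ at time $q_4(T)$. They are
connected by its edges and their union contains $V(T)$, so $\omega_T$ is a seed.
Let $\cO$ be the family of these seeds. It has at most $n/2$ members and need
not be reduced.

\begin{lemma}[Optimal trees give seeds]\label{lem:certificate}
We have
\[
  U\le\OPT+Q_1\le2\OPT
  \qquad\text{and}\qquad
  g(\cO)\ge U-\OPT-Q_4 .
\]
\end{lemma}

\begin{proof}
For the first claim, take all labels in \eqref{eq:count} and integrate.

For the second, fix $t$ and let $\cT=\{T:t<q_4(T)\}$. Suppose a small cluster
meets a tree $T\notin\cT$. Then $m_T(t)\ge1$, since otherwise the cluster would
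contain $V(T)$. So $\omega_T$ exists and covers the cluster. Every other small
cluster is counted in $N_\cT(t)$. By \eqref{eq:count},
\[
  \cov_\cO(t)\ge|\cS_t|-\sum_{T\in\cT}m_T(t)-|\cT| .
\]
The seeds that have started by time $t$ satisfy
$\sum m_{\omega_T}(t)=\sum_{T\notin\cT}m_T(t)$. Subtracting this sum and
integrating gives the claim, because $|\cT|$ integrates to $Q_4$.
\end{proof}

\subsection{Sharing out the overlap}

Let $\cA$ be the reduced family at the end of the search. A cluster may be
covered by many ports of $\cA$ and many ports of $\cO$. We give it to one port
from each family, so that each port competes with at most one other port.

\begin{lemma}[Ownership]\label{lem:ownership}
One can assign \emph{owners} to small clusters at all times, and choose a
matching between ports of $\cA$ and ports of $\cO$, with these properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em,itemsep=.1em]
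\item A cluster covered by one of the two families at time $t$ has exactly one
      owner from that family. The owner is a port contained in the cluster, of a
      seed that has started by time $t$. There are no other owners.
\item The times at which a port of $\sigma$ owns a cluster form an interval
      $[s_\sigma,d)$, possibly empty. We call $d$ its \emph{expiry time}.
\item If a cluster has two owners at some time, they are matched to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
We process the breakpoints in increasing order and keep the owners fixed between
breakpoints. We maintain (i), (iii), and the following invariant: a port that is
already matched owns a cluster only together with its partner.

Let $S$ be a small cluster at a breakpoint $t$. Its \emph{children} are the
clusters at the previous breakpoint that it contains; they are all small. At
$t=0$ there are no children. The \emph{candidates} for $S$ are the owners of its
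children, together with the ports equal to $S$ of seeds that start at $t$. A
family covers $S$ exactly when it supplies a candidate.

If some child has two owners, let $S$ inherit that pair. Otherwise, by the
invariant, no candidate is matched yet. Choose one candidate from each family
that supplies one, make them the owners, and match them if there are two. Both
cases preserve (i), (iii), and the invariant. A port that once fails to own a
cluster is never again a candidate, which gives (ii).
\end{proof}

For a seed $\sigma$ of either family and $t\ge s_\sigma$, let $n_\sigma(t)$ be
the number of clusters owned by its ports. Define
\[
  y_\sigma(t):=n_\sigma(t)-m_\sigma(t),
  \qquad
  z_\sigma(t):=n_\sigma(t)-\kappa(m_\sigma(t)).
\]
By (i), the gain of either family is $\sum_\sigma\int_{s_\sigma}^\infty y_\sigma$
and its potential is $\sum_\sigma\int_{s_\sigma}^\infty z_\sigma$. By
Lemma~\ref{lem:shape},
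\begin{equation}\label{eq:y}
  y_\sigma(t)\le1,
  \qquad\text{and}\qquad
  n_\sigma(t)=y_\sigma(t)=z_\sigma(t)=0\ \text{ if }m_\sigma(t)=0 .
\end{equation}

Pad each seed to exactly four ports with blank ports, which own nothing and have
expiry time $s_\sigma$. Give the four ports \emph{ranks} $1,2,3,4$ in order of
nonincreasing expiry time. Let $c_k(\sigma)$ be the $k$th largest edge cost in
$\sigma$, with $c_k(\sigma)=s_\sigma$ if there are fewer than $k$ edges. The
\emph{horizons} of the four ranks are
\[
  \theta_1(\sigma)=\theta_2(\sigma):=c_1(\sigma),\qquad
  \theta_3(\sigma):=c_2(\sigma),\qquad
  \theta_4(\sigma):=c_3(\sigma).
\]
Note that $c_k(\omega_T)=q_k(T)$ for $k\le3$.

\begin{lemma}[Horizons]\label{lem:horizon}
The port of rank $r$ of $\sigma$ owns nothing at times $t\ge\theta_r(\sigma)$.
\end{lemma}

\begin{proof}
At time $c_1(\sigma)$ we have $m_\sigma=0$, so no port owns a cluster. This
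settles $r\le2$. For $r\ge3$, at time $\theta_r(\sigma)$ we have
$m_\sigma\le r-2$, and hence $n_\sigma\le r-1$. By
Lemma~\ref{lem:ownership}(ii), at most $r-1$ ports expire after that time.
\end{proof}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Let $\Gamma\subseteq\cO$, and choose a breakpoint $b_\sigma\ge s_\sigma$ for each
$\sigma$ in $\cA$ or $\Gamma$. Suppose there are no $\sigma\in\cA$,
$\omega\in\Gamma$, and $t\ge\max\{b_\sigma,b_\omega\}$ such that a port of
$\sigma$ and a port of $\omega$ own the same cluster at time $t$. Then the family
$\cA'$ of all nonempty truncations $\sigma|_{b_\sigma}$, for $\sigma$ in $\cA$ or
$\Gamma$, satisfies
\[
  \Psi(\cA')-\Psi(\cA)\ \ge\
  \sum_{\omega\in\Gamma}\int_{b_\omega}^\infty z_\omega
  -\sum_{\sigma\in\cA}\int_{s_\sigma}^{b_\sigma}z_\sigma .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}, at each time $t\ge b_\sigma$ the truncation
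$\sigma|_{b_\sigma}$ covers all clusters owned by ports of $\sigma$. By the
hypothesis, no cluster is counted for two seeds in this way. Thus
$\cov_{\cA'}(t)\ge\sum_{\sigma:\,b_\sigma\le t}n_\sigma(t)$, and so
$\Psi(\cA')\ge\sum_\sigma\int_{b_\sigma}^\infty z_\sigma$, where both sums range
over $\cA$ and $\Gamma$. Now subtract
$\Psi(\cA)=\sum_{\sigma\in\cA}\int_{s_\sigma}^\infty z_\sigma$.
\end{proof}

For $\sigma\in\cA$, define the \emph{liability} of its port of rank $r$ as
\[
  \ell_r(\sigma):=\int_{s_\sigma}^{\theta_r(\sigma)}z_\sigma(t)\,dt .
\]
It bounds the potential lost when $\sigma$ is truncated far enough to remove
that port from all conflicts. The function $\kappa$ was chosen to make the next
lemma true.

\begin{lemma}[Liabilities are at most twice the gain]\label{lem:liability}
All liabilities are nonnegative, and
\[
  \sum_{\sigma\in\cA}\sum_{r=1}^4\ell_r(\sigma)\le2\,g(\cA).
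\]
\end{lemma}

\begin{proof}
If $\theta_r(\sigma)=s_\sigma$, then $\ell_r(\sigma)=0$. Otherwise, truncating
$\sigma$ at $\theta_r(\sigma)$ strictly decreases $\Psi$, because $\cA$ is
reduced. By Lemma~\ref{lem:exchange} with $\Gamma=\varnothing$, the decrease is
at most $\ell_r(\sigma)$. So $\ell_r(\sigma)>0$.

Now fix a time $t\ge s_\sigma$ with $m:=m_\sigma(t)\ge1$. Exactly $m+1$ of the
four horizons exceed $t$. By \eqref{eq:kappa} and \eqref{eq:y},
\[
  (m+1)\,z_\sigma(t)=(m+1)\,y_\sigma(t)-(m-1)
  =2y_\sigma(t)+(m-1)\bigl(y_\sigma(t)-1\bigr)\le2y_\sigma(t).
\]
Times with $m=0$ contribute nothing. Integrating over $t$ and summing over
$\sigma$ finishes the proof.
\end{proof}

\section{Three colors and the $5/4$ gain theorem}\label{sec:gain}

If we tried the seeds of $\cO$ one at a time, each liability could be charged
once. We now group them into moves so that, on average, each liability is
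charged only two thirds of the time. The groups come from a digraph whose
components have circuit rank at most one. Such a digraph can be cut into pieces
of bounded size.

\begin{lemma}[Cutting a pointer graph]\label{lem:cut}
Let a finite digraph, with loops allowed, have outdegree at most $1$ and indegree
at most $12$. There is a random set of arcs that contains each arc with
probability at most $2/L$, and whose removal leaves weak components with at most
$B$ vertices each.
\end{lemma}

The proof cuts every $L$th level at a random offset; see Appendix~\ref{app:cut}.

\begin{theorem}[Gain of a local optimum]\label{thm:gain}
If $U>0$, the final family $\cA$ satisfies
\[
  g(\cA)\ \ge\ \frac34\,(U-\OPT)-\frac{Q_2+Q_3+Q_4}{4}-\frac{3U}{L}.
\]
\end{theorem}

\begin{proof}
Call the ports of ranks $1$ and $2$ of a seed in $\cA$ its \emph{main} ports. For
each unmatched main port, add a \emph{placeholder} to $\cO$. A placeholder has
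four blank ports, and the one of rank $1$ is matched to the main port in
question. It is never added to any family, and its function $z$ is zero. Now all
main ports are matched, and $|\cO|\le2n$ by Lemma~\ref{lem:disjoint}.

\smallskip
\noindent\emph{Coloring.}
We color the ports of $\cO$ with $\{1,2,3\}$, and give each matched port of $\cA$
the color of its partner, so that
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=.1em]
\item the ports of ranks $1,2,3$ of each member of $\cO$ have distinct colors;
\item the two main ports of each member of $\cA$ have distinct colors.
\end{enumerate}
To do this, form a bipartite multigraph with one edge for each port of $\cO$. On
the left, the ports of ranks $1,2,3$ of one member share an endpoint, and each
port of rank $4$ has an endpoint of its own. On the right, the partners of the
two main ports of one member of $\cA$ share an endpoint, and every other port has
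an endpoint of its own. All degrees are at most three. K\H onig's theorem says
that a bipartite multigraph of maximum degree at most $\Delta$ has a proper edge
coloring with $\Delta$ colors~\cite[Ch.~20]{Sch03}. This gives (a) and (b).

\smallskip
\noindent\emph{Groups.}
Choose a color $i$ uniformly at random. If the port of rank $4$ of
$\omega\in\cO$ has color $i$, call this port \emph{inactive} and put
$b_\omega:=\theta_4(\omega)$. Otherwise put $b_\omega:=s_\omega$. All other ports
of $\cO$ are \emph{active}. By Lemma~\ref{lem:horizon}, an inactive port owns
nothing at times $t\ge b_\omega$.

A port of $\cA$ is \emph{hit} by the member of $\cO$ that holds its partner,
provided the partner is active. By (b), each $\sigma\in\cA$ has a main port whose
color is not $i$. Fix one and call it the \emph{anchor} of $\sigma$. The anchor
is hit, since its partner does not have color $i$.

For each hit port $a$ of color $i$ in a seed $\sigma$, draw a \emph{pointer} from
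the member of $\cO$ that hits $a$ to the member that hits the anchor of $\sigma$.
An active port of color $i$ has rank at most $3$, so by (a) each member of $\cO$
has at most one outgoing pointer. Each member hits at most four anchors, and each
anchor accounts for at most three pointers, so the indegree is at most $12$.
Remove pointers as in Lemma~\ref{lem:cut}. The remaining weak components
partition $\cO$ into at most $2n$ \emph{groups} of size at most $B$.

\smallskip
\noindent\emph{One move per group.}
Let $\Gamma$ be a group. For each $\sigma\in\cA$ with a port hit by a member of
$\Gamma$, choose one such port as its \emph{representative}. Take the anchor if
$\Gamma$ hits it, and otherwise take the port of smallest rank that $\Gamma$
hits. Let $b_\sigma$ be the horizon of the representative. For all other
$\sigma\in\cA$ put $b_\sigma:=s_\sigma$.

The representative has the latest horizon among the ports of $\sigma$ hit by
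$\Gamma$. So, by Lemma~\ref{lem:horizon}, none of these ports owns a cluster at a
time $t\ge b_\sigma$. Two owners of one cluster are always partners, and inactive
ports own nothing from $b_\omega$ on. Hence the hypothesis of
Lemma~\ref{lem:exchange} holds for the genuine seeds in $\Gamma$.

The resulting change adds at most $B$ seeds and truncates or deletes at most
$4B$, so it is a move. It increases $\Psi$ by at most $\delta$, because the
search has stopped. Thus
\begin{equation}\label{eq:move}
  \sum_{\omega\in\Gamma}\int_{b_\omega}^\infty z_\omega
  \ \le\ \delta+(\text{total liability of the representatives for }\Gamma).
\end{equation}

\smallskip
\noindent\emph{The side of $\cA$.}
A port of $\cA$ can be a representative only for the group that contains its
partner. Suppose it has color $i$. Then it is not an anchor. If it is not hit, it
is not a representative. If it is hit and its pointer is kept, then the same
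group hits the anchor, and again it is not a representative. So each port is a
representative with probability at most $\frac23+\frac13\cdot\frac2L$.

Sum \eqref{eq:move} over the groups and take expectations. By
Lemma~\ref{lem:liability} and $g(\cA)\le U$,
\begin{equation}\label{eq:upper}
  \mathbb E\sum_{\omega\in\cO}\int_{b_\omega}^\infty z_\omega
  \ \le\ 2n\delta+\Bigl(\frac23+\frac2{3L}\Bigr)\,2g(\cA)
  \ \le\ \frac43\,g(\cA)+\frac{4U}{L}.
\end{equation}

\smallskip
\noindent\emph{The side of $\cO$.}
Let $\omega=\omega_T$ and write $q_k=q_k(T)$. Then $b_\omega=q_3$ with
probability $1/3$, and $b_\omega=q_4$ otherwise. By \eqref{eq:kappa},
\[
  z_\omega=y_\omega-\tfrac12\ \text{ on }[q_4,q_3),\qquad
  z_\omega=y_\omega-\tfrac13\ \text{ on }[q_3,q_2),\qquad
  z_\omega=y_\omega\ \text{ on }[q_2,\infty).
\]
In particular $z_\omega\le1/2$ on $[q_4,q_3)$, by \eqref{eq:y}. Therefore
\begin{align*}
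  \mathbb E\int_{b_\omega}^\infty z_\omega
  &=\int_{q_4}^\infty z_\omega-\frac13\int_{q_4}^{q_3}z_\omega\\
  &\ge\int_{q_4}^\infty y_\omega
     -\frac{q_2-q_3}{3}-\frac{q_3-q_4}{2}-\frac{q_3-q_4}{6}
   \ =\ \int_{q_4}^\infty y_\omega-\frac{q_2+q_3-2q_4}{3}.
\end{align*}
A label without a seed has $q_2+q_3-2q_4=0$. Summing over the labels and using
Lemma~\ref{lem:certificate} gives
\begin{equation}\label{eq:lower}
  \mathbb E\sum_{\omega\in\cO}\int_{b_\omega}^\infty z_\omega
  \ \ge\ g(\cO)-\frac{Q_2+Q_3-2Q_4}{3}
  \ \ge\ U-\OPT-\frac{Q_2+Q_3+Q_4}{3}.
\end{equation}
Combine \eqref{eq:upper} with \eqref{eq:lower} and multiply by $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $U=0$, Lemma~\ref{lem:completion} returns a forest of cost zero. Otherwise,
Lemma~\ref{lem:completion}, Theorem~\ref{thm:gain}, and
Lemma~\ref{lem:certificate} give
\begin{align*}
  c(F)\le U-g(\cA)
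  &\le\OPT+\frac{U-\OPT}{4}+\frac{Q_2+Q_3+Q_4}{4}+\frac{3U}{L}\\
  &\le\OPT+\frac{Q_1+Q_2+Q_3+Q_4}{4}+\frac{6\OPT}{L}
   \ \le\ \Bigl(\frac54+\eps\Bigr)\OPT .
\end{align*}

It remains to bound the running time. There are $O(|E|^4)$ pairs $(s,X)$, and
one oracle call together with a connectivity test decides whether a pair is a
seed. The clusters and the potential of a family can be computed in polynomial
time. A reduced family has at most $n/2$ members, so there are $(n+|E|)^{O(B)}$
moves to examine. The potential starts at $0$, never exceeds $U$, and grows by
more than $U/(nL)$ in each iteration. Hence there are at most $nL$ iterations.
Randomness occurs only in the analysis.
\end{proof}

\section{The ratio is asymptotically tight for the algorithm}\label{sec:barrier}

The last column of the table in Section~\ref{sec:why} suggests where to look.
Trees on five clusters are too big to be seeds, and the greedy completion can
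overpay by one edge for each of them.

\begin{theorem}[Barrier]\label{thm:barrier}
For every $q\ge1$ there is a unit-cost instance with size bound $p=5$ on which,
for every $\eps>0$, a permitted run of \textsc{Seed-and-Complete} returns a
forest of cost
\[
  \Bigl(\frac54-\frac1{4q}\Bigr)\OPT .
\]
\end{theorem}

\begin{proof}
Take a path on $5q$ vertices. A feasible forest has at most $q$ components, and
consecutive blocks of five vertices attain this. So $\OPT=4q$.

A seed would have to start at time $0$, when all clusters are single vertices.
Three edges connect at most four of them, so there is no seed and $\cA$ stays
empty. The completion may scan the edges from left to right. Each edge then
reaches a new single vertex, which is small. All $5q-1$ edges are bought.
\end{proof}

On these instances $U=5q$ and $Q_1=Q_2=Q_3=Q_4=q$, so both
$U\le\OPT+Q_1$ and $g(\cO)\ge U-\OPT-Q_4$ hold with equality.

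\begin{remark}[Why the comparison is with the integral optimum]\label{rem:lp}
On a unit-cost triangle with $p=2$, the optimum is $2$. Putting weight $1/2$ on
each edge costs $3/2$. This point satisfies the cut relaxation, and it is also a
fractional cover of the vertices by large trees. Both relaxations therefore have
integrality gap at least $4/3$, and neither can certify a ratio close to $5/4$.
\end{remark}

\section{Conclusion}

Labeling the edges of an optimal forest shows that, at each cost threshold, the
greedy bound exceeds the optimum by at most one unit per label. Labels with many
edges absorb this unit. Labels with few edges are seeds, and a local search with
the potential $\Psi$ recovers enough of their gain to give the ratio $5/4+\eps$
for every downward-monotone requirement.

Two questions remain. The first is whether larger seeds lead below $5/4$. Our
bound is tight in all four columns of the table in Section~\ref{sec:why}, so
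this would also need a better exchange argument for seeds with two, three, and
four ports. The second is whether a ratio below $3/2$ can be reached in time
comparable to that of the greedy algorithms.

\section*{Disclosure of AI use}
The results and the text of this paper were produced by an AI system. No proof
depends on a computation.

\appendix

\section{Deferred proof for the greedy completion}\label{app:completion}

For the empty family, this is the greedy algorithm of~\cite{IKK93,GW94}. We give
the whole argument because the seeds have to be accounted for.

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
For $\sigma=(s_\sigma,X)\in\cA$, let $K_\sigma$ be the union of its ports. By
Lemma~\ref{lem:disjoint}, the ports are small and the sets $K_\sigma$ are
pairwise disjoint.

\smallskip
\noindent\emph{The seeds.}
Build a tree $R_\sigma$ on $K_\sigma$ from a minimum spanning tree of $G[P]$ for
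each port $P$, together with a subset of $X$ that forms a spanning tree on the
ports.

For $t<s_\sigma$, let $k_\sigma(t)$ be the number of clusters at time $t$ inside
$K_\sigma$. All of them are small. The minimum spanning tree of a port has one
edge of cost greater than $t$ for each of these clusters in the port, less one.
All edges of $X$ cost more than $t$. Thus $R_\sigma$ has exactly $k_\sigma(t)-1$
edges of cost greater than $t$.

For $t\ge s_\sigma$, only edges of $X$ can cost more than $t$, since each port is
connected by $E_{s_\sigma}$. So $R_\sigma$ has at most $m_\sigma(t)$ such edges.

\smallskip
\noindent\emph{The scan.}
Start from the union of the trees $R_\sigma$ and scan $E$ by nondecreasing cost,
breaking ties arbitrarily. Add an edge if it joins two different components of
which at least one is small. Let $Y$ be the set of added edges, and let $F$ be
the final forest.

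Let $S$ be a small component just after $E_t$ has been scanned. No edge of $E_t$
leaves $S$. Indeed, when such an edge was scanned, its endpoint in $S$ lay in a
component contained in $S$. That component was small, so the edge would have been
added. Since all components of $G$ are large, taking $t$ to be the last
breakpoint shows that $F$ is feasible.

The component $S$ also avoids every $K_\sigma$, because $K_\sigma$ is large and
already connected. So $S$ is connected by edges of $Y\cap E_t$, and it is a small
cluster at time $t$ that meets no $K_\sigma$.

\smallskip
\noindent\emph{The cost.}
Each added edge lowers the number of small components by at least one. Hence the
number of edges of $Y$ of cost greater than $t$ is at most the number of clusters
in $\cS_t$ that meet no $K_\sigma$.

The clusters in $\cS_t$ that do meet some $K_\sigma$ include the $\cov_\cA(t)$
covered ones. They also include the $k_\sigma(t)$ clusters inside $K_\sigma$ for
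each seed with $s_\sigma>t$. All of these are distinct, since a covered cluster
contains a port of a seed that has already started and the sets $K_\sigma$ are
disjoint. Therefore
\begin{align*}
  |\{e\in F:c_e>t\}|
  &\le|\cS_t|-\cov_\cA(t)-\sum_{s_\sigma>t}k_\sigma(t)
     +\sum_{s_\sigma>t}\bigl(k_\sigma(t)-1\bigr)
     +\sum_{s_\sigma\le t}m_\sigma(t)\\
  &\le|\cS_t|-\cov_\cA(t)+\sum_{s_\sigma\le t}m_\sigma(t).
\end{align*}
Integrating over $t\ge0$ gives $c(F)\le U-g(\cA)$.
\end{proof}

\section{Details of the cutting lemma}\label{app:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Since outdegrees are at most one, each weak component contains either exactly one
directed cycle or exactly one vertex with no outgoing arc. From every cycle with
more than $L$ vertices, remove one arc chosen uniformly at random. Each arc is
removed in this step with probability at most $1/L$.

Each component now has a \emph{core}, which is a single vertex or a cycle with at
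most $L$ vertices, and every vertex has a directed path to its core. The
\emph{depth} of a vertex is its distance to the core. Independently choose $\rho$
uniformly from $\{0,\dots,L-1\}$. Remove the outgoing arc of every vertex whose
depth is positive and congruent to $\rho$ modulo $L$. Each arc is removed in this
step with probability at most $1/L$.

In each remaining component, all vertices are within $L-1$ steps of a core or of
a single vertex whose outgoing arc was removed. Indegrees are at most $12$, so
the component has at most $L\sum_{d=0}^{L-1}12^d\le B$ vertices.
\end{proof}

\end{document}
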